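\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{mathpazo}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ZG}{\mathbb{Z}[G]}
\newcommand{\ZS}{\mathbb{Z}[S]}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cat}{\mathsf{cat}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

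\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{3pt}

\title[Maximal $\FF$-category and normalized chains]{On open covers with $\pi_1$-constraints and normalized chains: a short proof of the maximality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected CW complex of dimension $n\geq 3$ and let $\FF$ be a family of subgroups of $\pi_1(X)$. Espinosa Baro and Mescher proved that the $\FF$-category of $X$ equals $n$ precisely when the $n$-th power of the Berstein class relative to $\FF$ is non-zero on $X$. We give a short and self-contained proof. Its main point is that, in a normalized chain complex, the cup power cocycle of a simplex is equal to the boundary of that simplex. This identity takes the place of both the fibrewise joins and the comparisons of resolutions in earlier arguments.
\end{abstract}

\maketitle

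\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Open covers with $\pi_1$-constraints}
Let $X$ be a connected CW complex with fundamental group $G$. Let $\FF$ be a \emph{family} of subgroups of $G$, that is, a non-empty set of subgroups which is closed under conjugation and under passing to subgroups. Call an open set $U\subset X$ \emph{$\FF$-small} if, for each $u\in U$, the image of $\pi_1(U,u)$ in $G$ belongs to $\FF$. This image is defined up to conjugacy. Following P.~Capovilla, C.~L\"oh and M.~Moraschini \cite{CLM}, but in the reduced normalization, we write $\cat_\FF(X)$ for the least $k$ such that $X$ is a union of $k+1$ open $\FF$-small sets. The family of amenable subgroups gives amenable category. One always has $\cat_\FF(X)\leq\dim X$, and the question is when equality holds.

\subsection*{Berstein classes and maximality}
For Lusternik--Schnirelmann category in dimension $n\geq3$, the corresponding question was answered by A.~Schwarz \cite{Schwarz} and I.~Berstein \cite{Berstein}: the category is maximal if and only if the $n$-th power of a certain class of degree one is non-zero. A.~Dranishnikov and Y.~Rudyak \cite{DR} added the case $n=2$. Criteria of the same shape were obtained by A.~Costa and M.~Farber for topological complexity \cite[Theorem 7]{CF}, and by Z.~B\l{}aszczyk, J.~Carrasquel-Vera and A.~Espinosa Baro for subgroup inclusions \cite[Theorem 2.7]{BCE}. The criterion for $\FF$-categories is due to A.~Espinosa Baro and S.~Mescher \cite{EM}.

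The difficulty in such results is to relate an obstruction class to a cup power. Schwarz's method, which is used in \cite{CF}, translates covers into sections of an iterated fibrewise join and then applies his product theorem for the primary obstruction of a join. The proof in \cite{EM} starts from the description of $\cat_\FF$ by classifying spaces in \cite[Proposition 7.5]{CLM}. It compares two relatively projective resolutions, chooses a homotopy inverse of the comparison map together with a chain homotopy, and thereby identifies the obstruction cocycle up to a coboundary.

\subsection*{Main result}
We reprove the first main theorem of \cite{EM} in its full generality. The later results of that article on bounded cohomology are not treated here. Let $\omega_\FF\in H^1(G;I_\FF)$ be the Berstein class relative to $\FF$, see Definition~\ref{DefBerstein}, and let $\cc_X\colon X\to BG$ classify the universal cover.

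\begin{theorem*}[Theorem \ref{ThmMain} and Corollary \ref{CorAspherical}; {\cite[Theorem 5.4, Corollary 5.5]{EM}}]
Let $X$ be a connected CW complex of finite dimension $n\geq3$ with $\pi_1(X)=G$, and let $\FF$ be a family of subgroups of $G$. Then
$$\cat_\FF(X)=n\qquad\Leftrightarrow\qquad \cc_X^*(\omega_\FF^n)\neq0\in H^n(X;I_\FF^n).$$
If $X$ is aspherical and $n=\cd(G)$, then $\cat_\FF(X)=\cd(G)$ if and only if $\omega_\FF^{\cd(G)}\neq0$.
\end{theorem*}

Our proof rests on the following congruence, valid modulo tensors with two equal neighbouring factors:
$$(x_1-x_0)\otimes\dots\otimes(x_n-x_{n-1})\ \equiv\ \sum_{i=0}^n(-1)^i\,x_0\otimes\dots\otimes\widehat{x_i}\otimes\dots\otimes x_n .$$
The left-hand side is the cup power cocycle, and the right-hand side is the boundary of a simplex. We map the universal cover of $X$ to a simplicial set in which simplices with equal neighbouring vertices are degenerate. There the congruence becomes an equality, so the obstruction cocycle is the image of the cup power cocycle and nothing remains to be compared. We need no joins, no resolutions, no Adamson or Bredon cohomology and no universal property of classifying spaces.

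The other ingredients are known, and we include their proofs. The lower bound is the cup-length argument of \cite{Schwarz}. Lemma~\ref{LemmaCover} is the usual proof that category is bounded by dimension, and is a special case of one half of \cite[Proposition 7.5]{CLM}. Correcting a map by spheres is the basic step of Eilenberg's obstruction theory \cite{Eilenberg}. The tensor on the left-hand side above appears in the work of Farber and Mescher \cite[Lemma 3.1]{FM}, and again in \cite{BCE} and \cite{EM}. What we add is the use of normalized chains to read this tensor directly as the obstruction.

\subsection*{Overview of the article}
Section 1 gives a cocycle for the powers of $\omega_\FF$ and derives the lower bound. Section 2 introduces the simplicial set and proves the identity above. In Section 3 we prove the theorem and show by an example that it fails for $n=2$.

\subsection*{Notation and conventions}
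Throughout, $X$, $G$ and $\FF$ are as in the first paragraph, and $p\colon\tX\to X$ is the universal cover. The $k$-skeleton of a CW complex $Y$ is $Y_k$. Tensor products are taken over $\ZZ$ and carry the diagonal action. For a $\ZG$-module $A$ we compute $H^*(X;A)$ from $\Hom_{\ZG}(C_*(\tX),A)$, where $C_*$ denotes singular chains, with $\delta a=a\circ\partial$ and the Alexander--Whitney cup product. Other sign conventions change the classes below at most by a sign.

\section{Relative Berstein classes and $\FF$-small sets}

\subsection{A cocycle for the powers of the Berstein class}
Consider the $G$-set
$$S:=\bigsqcup_{H\in\FF}G/H .$$
A subgroup of $G$ fixes a point of $S$ if and only if it belongs to $\FF$. Let $\varepsilon\colon\ZS\to\ZZ$ send every element of $S$ to $1$. Put $I_\FF:=\ker\varepsilon$ and $I_\FF^k:=I_\FF^{\otimes k}\subset\ZS^{\otimes k}$.

\begin{definition}\label{DefBerstein}
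The \emph{Berstein class relative to $\FF$} is the image $\omega_\FF\in H^1(G;I_\FF)$ of $1\in H^0(G;\ZZ)$ under the connecting homomorphism of
$$0\longrightarrow I_\FF\longrightarrow\ZS\stackrel{\varepsilon}{\longrightarrow}\ZZ\longrightarrow0 .$$
We abbreviate $\omega_X:=\cc_X^*(\omega_\FF)$, so that $\omega_X^k=\cc_X^*(\omega_\FF^k)$.
\end{definition}

This is the class of \cite[Definition 2.3]{EM}. Indeed, the cocycle $g_0\otimes(g_1-1)\mapsto g_1H-H$ used there is the coboundary of the $0$-cochain $\ZG\to\ZS$, $g\mapsto gH$, and this cochain lifts the cocycle $1$. For the trivial family, compare \cite[Section 2]{DR}.

By a \emph{labelling} we mean a $G$-equivariant function $s\colon\tX\to S$, not necessarily continuous. Since $G$ acts freely on $\tX$, labellings exist, and every equivariant function from an invariant subset of $\tX$ to $S$ extends to one. A labelling is a $0$-cochain with values in $\ZS$ that lifts the cocycle $1$. By naturality of connecting homomorphisms, $\delta s$ therefore represents $\omega_X$. Hence, for any labellings $s_1,\dots,s_k$, the class $\omega_X^k$ is represented by
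\begin{equation}\label{EqCocycle}
\sigma\longmapsto\big(s_1(v_1)-s_1(v_0)\big)\otimes\dots\otimes\big(s_k(v_k)-s_k(v_{k-1})\big),
\end{equation}
where $v_0,\dots,v_k$ are the vertices of the singular simplex $\sigma$ in $\tX$.

\subsection{The lower bound}

\begin{lemma}\label{LemmaSmall}
An open set $U\subset X$ is $\FF$-small if and only if there is a locally constant $G$-map $p^{-1}(U)\to S$.
\end{lemma}

\begin{proof}
The path components of $p^{-1}(U)$ are open and form a $G$-set $P$. A locally constant $G$-map $p^{-1}(U)\to S$ is the same as a $G$-map $P\to S$, and one exists if and only if all isotropy groups of $P$ belong to $\FF$. By path lifting, these isotropy groups are the conjugates of the images of the groups $\pi_1(U,u)$ in $G$.
\end{proof}

\begin{prop}\label{PropLower}
Let $k\geq 1$. If $\omega_X^k\neq0$, then $\cat_\FF(X)\geq k$.
\end{prop}

\begin{proof}
Suppose that $X$ is covered by open $\FF$-small sets $U_1,\dots,U_k$. By Lemma~\ref{LemmaSmall} we can choose each labelling $s_j$ to be locally constant on $p^{-1}(U_j)$. If $\sigma$ lies in $p^{-1}(U_j)$, then the $j$-th factor in \eqref{EqCocycle} is zero. So the cocycle vanishes on the subcomplex of $C_*(\tX)$ spanned by the simplices that lie in one of the sets $p^{-1}(U_j)$.

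The inclusion of this subcomplex induces isomorphisms in homology \cite[Proposition 2.21]{Hatcher}. Both complexes are non-negative and free over $\ZG$, so the inclusion is a chain homotopy equivalence over $\ZG$. Thus $\omega_X^k=0$.
\end{proof}

\section{The simplicial set of tuples}

\subsection{Skeleta and open covers}
Let $\EE$ be the simplicial set whose $k$-simplices are the tuples $(x_0,\dots,x_k)\in S^{k+1}$. Its face maps delete an entry and its degeneracy maps repeat an entry. The diagonal action of $G$ on tuples induces an action on the geometric realization $E:=|\EE|$. The space $E$ is contractible, because $\EE$ is the nerve of a category with an initial object, namely the category with object set $S$ and exactly one morphism from any object to any other.

The realization of a simplicial set is a CW complex with one cell for each non-degenerate simplex, and its cellular chain complex is naturally the normalized chain complex, see \cite[\S\S14, 16]{May}. So the group $N_k$ of cellular $k$-chains of $E$ is generated by symbols $[x_0,\dots,x_k]$, subject to the relations
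\begin{equation}\label{EqNormalized}
[x_0,\dots,x_k]=0\qquad\text{if }x_{j}=x_{j+1}\text{ for some }j,
\end{equation}
and $\partial[x_0,\dots,x_k]=\sum_{i=0}^k(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_k]$.

\begin{lemma}\label{LemmaCover}
If there is a continuous $G$-map $\tX\to E_k$, then $\cat_\FF(X)\leq k$.
\end{lemma}

\begin{proof}
We claim that $E_k$ is covered by $k+1$ invariant open subsets, each admitting a locally constant $G$-map to $S$. Pulling these back to $\tX$ and applying Lemma~\ref{LemmaSmall} then proves the lemma.

The union of the open $k$-cells is such a subset: send the cell $(x_0,\dots,x_k)$ to $x_0$. This settles the case $k=0$. For $k\geq1$, the complement in $E_k$ of the barycentres of the $k$-cells is open, and radial projection retracts it equivariantly onto $E_{k-1}$. By induction it is covered by $k$ subsets of the required kind. Together with the union of the open $k$-cells, these cover $E_k$.
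\end{proof}

\subsection{Cup powers as boundaries}
For $n\geq2$ consider the $\ZG$-homomorphism
$$q\colon\ZS^{\otimes n}\to N_{n-1},\qquad q(x_1\otimes\dots\otimes x_n)=[x_1,\dots,x_n]\qquad (x_1,\dots,x_n\in S).$$

\begin{lemma}\label{LemmaKey}
\begin{enumerate}[a)]
\item Every element of $q(I_\FF^n)$ is a cycle.
\item For all $x_0,\dots,x_n\in S$,
$$q\big((x_1-x_0)\otimes\dots\otimes(x_n-x_{n-1})\big)=\partial[x_0,\dots,x_n].$$
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[a)]
\item Deleting an entry of a tuple amounts to applying $\varepsilon$ to the corresponding factor of $\ZS^{\otimes n}$. Each of these maps vanishes on $I_\FF^n$.
\item Expand the product by choosing either $x_j$ or $-x_{j-1}$ from the $j$-th factor. If $x_j$ is chosen from one factor and $-x_j$ from the next, the term vanishes by \eqref{EqNormalized}. In every other term the negative summand is chosen from the first $i$ factors and the positive one from the rest, for some $0\leq i\leq n$. This term is $(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_n]$.\qedhere
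\end{enumerate}
\end{proof}

\begin{remark}
The lemma is an elementary relative of the normalization theorem for simplicial abelian groups \cite[\S22]{May}. The resolution $\ZS\otimes I_\FF^*$ of \cite{EM}, which goes back to \cite{DR}, is the Moore complex of $\ZZ[\EE]$ and is therefore isomorphic to $N_*$. In \cite{EM} it is compared with the unnormalized chain complex, to which it is only homotopy equivalent. This explains why no chain homotopy occurs below. We will not use this remark.
\end{remark}

\section{Maximality of $\FF$-categories}

\subsection{The maximality criterion}
We use two further textbook results. First, every CW complex is homotopy equivalent to a simplicial complex of the same dimension \cite[Theorem 2C.5]{Hatcher}. Second, if $m\geq2$ and $K$ is an $(m-1)$-connected space, then the Hurewicz map $\pi_m(K)\to H_m(K)$ is an isomorphism \cite[Theorem 4.37]{Hatcher}.

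\begin{theorem}\label{ThmMain}
If $X$ has finite dimension $n\geq3$, then
$$\cat_\FF(X)=n\qquad\Leftrightarrow\qquad\omega_X^n\neq0\in H^n(X;I_\FF^n).$$
\end{theorem}

\begin{proof}
Both conditions are invariant under homotopy equivalences, which we use to identify fundamental groups. For the first condition, this holds because preimages of $\FF$-small sets are $\FF$-small. So we may assume that $X$ is an $n$-dimensional simplicial complex. A total order on its vertices orders the vertices of each simplex of $\tX$ in a $G$-invariant way, and $G$ permutes these simplices freely. Let $C^\Delta_*\subset C_*(\tX)$ be the simplicial chain complex of $\tX$.

Fix a labelling $s$. Sending the simplex with vertices $v_0,\dots,v_k$ to $(s(v_0),\dots,s(v_k))$ commutes with face maps. It therefore defines a cellular $G$-map
$$f\colon\tX\to E_n\qquad\text{with}\qquad f_\#\langle v_0,\dots,v_k\rangle=[s(v_0),\dots,s(v_k)]$$
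on cellular chains. Lemma~\ref{LemmaCover} gives $\cat_\FF(X)\leq n$. Together with Proposition~\ref{PropLower}, this proves ``$\Leftarrow$''.

For ``$\Rightarrow$'', suppose that $\omega_X^n=0$. Let $w$ be the restriction to $C_n^\Delta$ of the cocycle \eqref{EqCocycle} with $s_1=\dots=s_n=s$. Then $w=b\circ\partial$ for some $b\in\Hom_{\ZG}(C^\Delta_{n-1},I_\FF^n)$. By Lemma~\ref{LemmaKey}.b), every $n$-simplex $\sigma$ of $\tX$ satisfies
\begin{equation}\label{EqObstruction}
f_\#(\partial\sigma)=\partial f_\#(\sigma)=q(w(\sigma))=q(b(\partial\sigma)).
\end{equation}

Put $K:=E_{n-1}$, so that $f(\tX_{n-1})\subset K$ and $H_{n-1}(K)$ is the group of cycles in $N_{n-1}$. As the $(n-1)$-skeleton of a contractible complex, $K$ is $(n-2)$-connected. Since $n\geq3$, the Hurewicz theorem shows that every such cycle is represented by a map $\mathbb S^{n-1}\to K$, and that a map representing $0$ is null-homotopic.

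Choose one $(n-1)$-simplex $\tau$ of $\tX$ from each $G$-orbit. Pinching off a small ball in its interior gives a map $\tau\to\tau\vee\mathbb S^{n-1}$ that is the identity on $\partial\tau$. Compose it with $f$ on $\tau$ and, on the sphere, with a based map representing $-q(b(\tau))$, which is a cycle by Lemma~\ref{LemmaKey}.a). Translating by $G$, we obtain a continuous $G$-map $h\colon\tX_{n-1}\to K$ that agrees with $f$ on $\tX_{n-2}$ and satisfies
$$h_\#=f_\#-q\circ b\qquad\text{on }C^\Delta_{n-1}.$$
By \eqref{EqObstruction}, $h_\#(\partial\sigma)=0$ for every $n$-simplex $\sigma$. Thus the restriction of $h$ to the boundary sphere of $\sigma$ is null-homotopic. Extend $h$ over one $n$-simplex from each orbit and translate by $G$. This gives a continuous $G$-map $\tX\to E_{n-1}$, so $\cat_\FF(X)\leq n-1$ by Lemma~\ref{LemmaCover}.
\end{proof}

\begin{corollary}\label{CorAspherical}
If $X$ is aspherical and $\dim X=\cd(G)$ is finite and at least $3$, then
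$$\cat_\FF(X)=\cd(G)\qquad\Leftrightarrow\qquad\omega_\FF^{\cd(G)}\neq0\in H^{\cd(G)}(G;I_\FF^{\cd(G)}).$$
\end{corollary}

\begin{proof}
The map $\cc_X$ is a homotopy equivalence, so $\cc_X^*$ is an isomorphism. Now apply Theorem~\ref{ThmMain}.
\end{proof}

\subsection{The case of dimension two}
The hypothesis $n\geq3$ was used only for the Hurewicz theorem. In contrast to the case of Lusternik--Schnirelmann category \cite{DR}, it cannot be dropped.

\begin{example}
Let $G=\ZZ/6$, let $\FF$ be the family of proper subgroups, and let $X$ be a connected $2$-dimensional CW complex with $\pi_1(X)=G$. The set $S$ has an orbit of size $3$ and an orbit of size $2$. The difference of the two orbit sums is an invariant element of $\ZS$ with augmentation $1$, so $\omega_\FF=0$.

Nevertheless, $\cat_\FF(X)=2$. The upper bound follows from the map $f$ in the proof of Theorem~\ref{ThmMain}. Suppose that $X=U_0\cup U_1$ with both sets open and $\FF$-small, and put $V_i:=p^{-1}(U_i)$. Form the bipartite graph $T$ whose vertices are the components of $V_0$ and of $V_1$, and whose edges are the components of $V_0\cap V_1$. As $\tX$ is simply connected, the Mayer--Vietoris sequence
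$$0\to H_0(V_0\cap V_1)\to H_0(V_0)\oplus H_0(V_1)\to\ZZ\to0$$
is exact. It is the augmented chain complex of $T$, so $T$ is a tree. The group $G$ acts on $T$ without inversions and with vertex stabilizers in $\FF$. But a finite group acting on a tree without inversions fixes a vertex \cite[Chapter I]{Serre}, and $G\notin\FF$. This is a contradiction.
\end{example}

\begin{thebibliography}{CLM22}

\bibitem[Ber76]{Berstein}
I.~Berstein, \emph{On the Lusternik--Schnirelmann category of Grassmannians}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 129--134.

\bibitem[BCE22]{BCE}
Z.~B\l{}aszczyk, J.~G. Carrasquel-Vera and A.~Espinosa Baro, \emph{On the sectional category of subgroup inclusions and Adamson cohomology theory}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2012.11912.

\bibitem[CLM22]{CLM}
P.~Capovilla, C.~L\"oh and M.~Moraschini, \emph{Amenable category and complexity}, Algebr. Geom. Topol. \textbf{22} (2022), 1417--1459.

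\bibitem[CF10]{CF}
A.~Costa and M.~Farber, \emph{Motion planning in spaces with small fundamental groups}, Commun. Contemp. Math. \textbf{12} (2010), 107--119.

\bibitem[DR09]{DR}
A.~N. Dranishnikov and Y.~B. Rudyak, \emph{On the Berstein--Svarc theorem in dimension 2}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 407--413; arXiv:0712.2087.

\bibitem[Eil40]{Eilenberg}
S.~Eilenberg, \emph{Cohomology and continuous mappings}, Ann. of Math. (2) \textbf{41} (1940), 231--251.

\bibitem[EM26]{EM}
A.~Espinosa Baro and S.~Mescher, \emph{On open covers of aspherical spaces satisfying $\pi_1$-constraints and bounded Adamson cohomology}, preprint, 2026, arXiv:2610.07932.

\bibitem[FM20]{FM}
M.~Farber and S.~Mescher, \emph{On the topological complexity of aspherical spaces}, J. Topol. Anal. \textbf{12} (2020), 293--319; arXiv:1708.06732.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

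\bibitem[May67]{May}
J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, Princeton, 1967.

\bibitem[Sch66]{Schwarz}
A.~S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. Ser. 2 \textbf{55} (1966), 49--140.

\bibitem[Ser80]{Serre}
J.-P. Serre, \emph{Trees}, Springer-Verlag, Berlin, 1980.

\end{thebibliography}

\end{document}
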